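\documentclass[11pt]{llncs}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,hyperref,cite}

\let\doendproof\endproof
\renewcommand\endproof{~\hfill\qed\doendproof}
\newcommand{\disc}{\operatorname{\mathsf{disc}}}
\newcommand{\sgn}{\operatorname{sgn}}
\newtheorem{subroutine}{Subroutine}
\let\oldsubroutine\subroutine
\renewcommand{\subroutine}{\oldsubroutine\normalfont}

\title{A Shorter Path from Discrepancy to Majority}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Eppstein and Hirschberg proved that $n/\lfloor k/2\rfloor+O(k)$ queries for the discrepancy of a $k$-element subset suffice to find a majority among $n$ two-colored items. We give a short proof, with a smaller additive term, by a single algorithm that works for all $n>k\ge2$. We also give short proofs of their lower bounds, and strengthen the bound for even $k$ from $n/(k-1)-O(n^{1/3})$ to $(n-\log_2(n+1))/(k-1)$.
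\end{abstract}

\section{Introduction}

Many search problems ask how much can be learned about a large input from a few tests on small pieces of it. In the \emph{majority problem} the input is a set of $n$ items in two hidden colors, and we must either name an item of the more frequent color or announce a tie. When a test compares the colors of two items, the worst-case number of tests is exactly $n-\nu(n)$, where $\nu(n)$ counts the ones in the binary expansion of $n$. This theorem is due to Saks and Werman~\cite{SW}, and shorter proofs were found by Alonso, Reingold, and Schott~\cite{ARS} and by Wiener~\cite{W}.

De Marco and Kranakis~\cite{DK} studied tests on $k$ items at a time. A \emph{counting query} reveals the sizes of the two color classes among these items, without saying which color has which size. A \emph{partition query} reveals the classes themselves, again without naming their colors. The main theorem of Eppstein and Hirschberg~\cite[Theorem~2]{EH} states that, for $k\ge2$ and $n\ge2k-1$,
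\begin{equation}\label{eq:EH}
\frac{n}{\lfloor k/2\rfloor}+3k+4\log_2k
\end{equation}
counting queries suffice. They gave two more algorithms, using $O(k)$ queries, for $k+1<n<2k-1$ and for $n=k+1$, and they proved lower bounds with leading term $n/(k-1)$ for both kinds of query. Gerbner and Vizer~\cite{GV1} later obtained a lower bound for counting queries with leading term $6n/(5k+6)$, which is better when $k>12$. Their paper on the non-adaptive problem~\cite{GV2} quotes the Eppstein--Hirschberg upper bound, and we know of no later improvement or simplification of it.

We keep the overall plan of~\cite{EH}: learn the colors of a few items, and use them as a reference for counting the others, $\lfloor k/2\rfloor$ at a time. Most of the effort in~\cite{EH} goes into building the reference. For odd $k$, two families of exchanges produce a seed, a recursive doubling procedure enlarges the seed, and further tests extract an unbalanced query. For all $k$, exchanges along a spanning tree on $2k-1$ items then produce $k$ items of one color.

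Two observations remove this machinery. First, the reference needs only $\lceil k/2\rceil$ items of one color, so it is enough to classify $k+1$ items, which we do by omitting each of them in turn. Second, a fixed list of subsets of $k+2$ items always contains an unbalanced query, by a pigeonhole argument. Since neither step needs $2k-1$ items, the separate algorithms for small $n$ disappear as well.

Both steps have precursors. Omitting one item at a time is how Eppstein and Hirschberg handle $n=k+1$, and it was used for $k=3$ by De Marco, Kranakis, and Wiener~\cite{DKW}. The algorithm of~\cite{EH} for $k+1<n<2k-1$ applies the pigeonhole principle to disjoint pairs, after constructing its seed. Our list also uses disjoint pairs, but one group of five items makes the seed unnecessary.

\subsection{Notation and problem statement}

Throughout, $n>k\ge2$, $h=\lfloor k/2\rfloor$, and $[m]=\{1,\dots,m\}$. The items are the elements of $[n]$, and item $i$ has color $x_i\in\{-1,+1\}$. For a set $S$ of items we write
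\[
x(S)=\sum_{i\in S}x_i,\qquad \disc(S)=|x(S)|.
\]
A counting query on a $k$-element set $Q$ returns the \emph{discrepancy} $\disc(Q)$. This is equivalent to returning the size $(k-\disc(Q))/2$ of the smaller color class, as in~\cite{DK,EH}. We call $Q$ \emph{unbalanced} if $\disc(Q)>1$.

An algorithm must report a tie if $x([n])=0$, and otherwise return an item whose color is the sign of $x([n])$. Algorithms are deterministic and may be adaptive. Negating every color changes neither the query answers nor the correct outputs, so we are free to choose which color is called positive.

\subsection{Results}

\begin{itemize}
\item For all $n>k\ge2$, the majority problem can be solved with at most $n/h+3k/2$ counting queries if $k$ is even, and $n/h+2k+8$ if $k$ is odd. Both bounds are smaller than~\eqref{eq:EH}.
\item With either kind of query, at least $\lceil(n-\nu(n))/(k-1)\rceil$ queries are needed, and at least $\lceil(n-1)/(k-1)\rceil$ if $k$ is odd. The first bound strengthens~\cite[Theorem~4]{EH}, and the second is~\cite[Theorem~3]{EH}.
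\item For odd $k$, there are $(k+17)/2$ sets of size $k$ such that every coloring leaves one of them unbalanced. The family in~\cite[Theorem~1]{EH} has up to $k+3\log_2k+4$ sets.
\end{itemize}

\section{The upper bound for counting}

The algorithm has three stages.
\begin{enumerate}
\item Choose a \emph{reference set} $W$ of $k+1$ items such that $x(W)\ne0$, unless $W$ is the whole input.
\item Find the color classes of $W$.
\item Use $W$ to compute $x([n])$ and find a majority item.
\end{enumerate}

\subsection{Finding a reference set}

When $k$ is even, any $k+1$ items have a nonzero sum, by parity. When $k$ is odd, we look for an unbalanced query.

\begin{lemma}\label{lem:unbalanced}
Let $k=2h+1\ge3$, and divide $Z=[k+2]$ into one group of five items and $h-1$ groups of two. Consider the $\binom52+(h-1)=h+9$ sets obtained from $Z$ by deleting two items of the same group. At least one of these sets is unbalanced.
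\end{lemma}

\begin{proof}
Suppose not. Since $|Z|$ is odd, we may assume that $x(Z)\ge1$. For any two items $a,b$ of the same group we have $x(Z)-x_a-x_b\le1$, that is,
\begin{equation}\label{eq:pair}
x_a+x_b\ge x(Z)-1.
\end{equation}
The right side is nonnegative, so no group contains two negative items. Hence the group of five has sum at least $3$ and every other group has sum at least $0$, giving $x(Z)\ge3$. Now~\eqref{eq:pair} forces every item of $Z$ to be positive. But then each of our sets has discrepancy $k>1$, a contradiction.
\end{proof}

\begin{subroutine} to choose $W$:
\begin{enumerate}
\item If $k$ is even or $n=k+1$, take $W=[k+1]$.
\item Otherwise, query the sets of Lemma~\ref{lem:unbalanced}, and form $W$ by adding any one item to an unbalanced set among them.
\end{enumerate}
\end{subroutine}

One added item cannot cancel a discrepancy greater than $1$. So in every case, $x(W)\ne0$ or $W=[n]$.

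\subsection{Finding the colors of the reference set}

For each $i\in W$, let $d_i=\disc(W\setminus\{i\})$.

\begin{lemma}\label{lem:omit}
If $x(W)=0$, then all the $d_i$ equal $1$. If $x(W)\ne0$, then they do not all equal $1$, and $d_i=d_j$ exactly when $x_i=x_j$.
\end{lemma}

\begin{proof}
We have $d_i=|x(W)-x_i|$, which gives the first claim. For the second we may assume that $x(W)\ge1$. Then $d_i=x(W)-x_i$, so equal answers correspond to equal colors. In particular, if all answers agree then $W$ has only one color, and the common answer is $k>1$.
\end{proof}

\begin{subroutine} to classify the items of $W$:
\begin{enumerate}
\item Query $d_i$ for each $i\in W$.
\item If every answer is $1$, then $x(W)=0$ and hence $W=[n]$. Report a tie and stop.
\item Otherwise, group the items of $W$ by their answers to obtain its color classes. Call the more frequent color in $W$ positive.
\end{enumerate}
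\end{subroutine}

From now on we know $x_i$ for every $i\in W$, and $x(W)>0$.

\subsection{Finding the majority}

Padding with reference items lets us control the sign that a query hides.

\begin{lemma}\label{lem:pad}
For any set $S\subseteq[n]\setminus W$ of at most $h$ items, one query determines $x(S)$.
\end{lemma}

\begin{proof}
The set $W$ has at least $\lceil k/2\rceil$ positive items, and $k-|S|\ge\lceil k/2\rceil$. So we can choose a set $P\subseteq W$ of $k-|S|$ items that includes $\lceil k/2\rceil$ positive ones. At least half of the $k$ items of $P\cup S$ are positive, and therefore $x(S)=\disc(P\cup S)-x(P)$, where $x(P)$ is known.
\end{proof}

\begin{subroutine} to produce the output:
\begin{enumerate}
\item Divide $[n]\setminus W$ into $\lceil(n-k-1)/h\rceil$ blocks of at most $h$ items. Find the sum of each block by Lemma~\ref{lem:pad}, and add these sums to $x(W)$ to obtain $x([n])$.
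\item If $x([n])=0$, report a tie. If $x([n])>0$, return a positive item of $W$.
\item If $x([n])<0$, then some block has a negative sum, because $x(W)>0$. Apply Lemma~\ref{lem:pad} to each single item of that block, and return a negative one.
\end{enumerate}
\end{subroutine}

\subsection{Counting the queries}

\begin{theorem}\label{thm:upper}
For all $n>k\ge2$, one can find a majority item among $n$ two-colored items, or report a tie, with at most $n/\lfloor k/2\rfloor+3k/2$ counting queries if $k$ is even, and at most $n/\lfloor k/2\rfloor+2k+8$ if $k$ is odd.
\end{theorem}

\begin{proof}
The first stage makes no queries for even $k$, and at most $h+9$ for odd $k$. The second makes $k+1$. The third makes one query per block and at most $h$ more, and there are fewer than $n/h-1$ blocks because $k+1>2h$. The total is at most $n/h+k+h$ for even $k$, and at most $n/h+k+2h+9=n/h+2k+8$ for odd $k$.
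\end{proof}

Since $k+4\log_2k>8$ for $k\ge3$, Theorem~\ref{thm:upper} implies the bound~\eqref{eq:EH}. It also gives the $O(k)$ bounds of~\cite{EH} for $k<n<2k-1$.

\section{Lower bounds}

The answer to a partition query determines the answer to the counting query on the same set. It therefore suffices to prove the lower bounds for partition queries.

\subsection{Odd query size}

We use the adversary of Eppstein and Hirschberg, with one change. It always merges exactly $k$ parts, so there is no need to put the algorithm into a normal form first.

\begin{theorem}
For odd $k$, the majority problem requires at least $\lceil(n-1)/(k-1)\rceil$ partition or counting queries in the worst case.
\end{theorem}

\begin{proof}
Suppose that an algorithm makes at most $q$ queries, where $n-q(k-1)\ge2$. The adversary divides the items into parts, initially singletons. Each part carries a coloring of discrepancy $1$, fixed up to negation, and each past query lies within one part and was answered according to that coloring. Thus the parts may be given sums $+1$ or $-1$ independently, without contradicting any answer.

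To answer a query, the adversary selects exactly $k$ parts, including all that meet the query. It gives sum $+1$ to $(k+1)/2$ of them and sum $-1$ to the rest, merges them into one part of discrepancy $1$, and answers accordingly. Each merge reduces the number of parts by $k-1$. So at least $k+1$ parts are available before every query, and at least two remain at the end.

If the algorithm reports a tie, give every part sum $+1$. If it returns an item $i$, color the part containing $i$ so that $x_i=-1$, and give every other part sum $+1$, so that $x([n])\ge0$. In both cases the output is wrong.
\end{proof}

\subsection{Arbitrary query size}

For even $k$, Eppstein and Hirschberg use a more elaborate adversary, governed by a discrepancy threshold. We replace it by a reduction to pairwise comparisons. The next lemma and its divisibility method are not new~\cite{SW,ARS,W}. We include a proof to keep the paper self-contained.

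\begin{lemma}[Saks and Werman]\label{lem:SW}
An algorithm that solves the majority problem with at most $r$ pairwise color comparisons has $r\ge n-\nu(n)$.
\end{lemma}

\begin{proof}
We may assume that $r\le n$. Group the $2^n$ colorings into classes according to the sequence of answers they produce. Within a class, the compared pairs and the output are fixed. These pairs form a graph on $[n]$ with $c\ge n-r$ components, and the class consists of the $2^c$ colorings obtained from any one member by negating a union of components.

If $n=2m$, let $f(x)$ be $1$ when $x([n])=0$ and $0$ otherwise. Then $f$ is constant on each class, and $\sum_xf(x)=\binom{2m}{m}$.

If $n=2m+1$, let $f(x)=x_1\sgn x([n])$. On a class with output $i$ we have $f(x)=x_1x_i$, which is constant if $1$ and $i$ share a component and sums to zero otherwise. Two colorings that differ only in $x_1$ together contribute $2$ to $\sum_x f(x)$ if the other $2m$ items are tied, and $0$ if not. Hence $\sum_xf(x)=2\binom{2m}{m}$.

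In both cases the sum of $f$ over each class is $0$ or $\pm2^c$, so $2^{n-r}$ divides $\sum_xf(x)$. By Legendre's formula, the exponent of $2$ in $t!$ is $t-\nu(t)$, so its exponent in $\binom{2m}{m}$ is $\nu(m)$. As $\nu(2m)=\nu(m)$ and $\nu(2m+1)=\nu(m)+1$, its exponent in $\sum_xf(x)$ is $\nu(n)$. Thus $n-r\le\nu(n)$.
\end{proof}

\begin{theorem}\label{thm:lower}
For every $k\ge2$, the majority problem requires at least $\lceil(n-\nu(n))/(k-1)\rceil$ partition or counting queries in the worst case.
\end{theorem}

\begin{proof}
A partition query can be answered by comparing one of its items with the other $k-1$. An algorithm with $q$ queries therefore yields one with at most $q(k-1)$ comparisons, and Lemma~\ref{lem:SW} applies.
\end{proof}

Since $\nu(n)\le\log_2(n+1)$, the bound is $n/(k-1)-O((\log n)/k)$. This implies both forms of the bound in~\cite{EH}, whose error terms are $O(n^{1/3})$ and $O(n^{1/(1+\log_2k)})$. For the second form, put $t=(\log_2n)/(1+\log_2k)$ and note that $(\log_2n)/k\le t\le2^t$.

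\section{Conclusions}

The upper bound for counting queries rests on three short facts: a fixed list of queries contains an unbalanced one, omitting single items classifies a reference set, and padding with that set recovers signs. We have not changed the leading term $n/\lfloor k/2\rfloor$, and we leave open the gap between it and the lower bounds. For partition queries, Theorem~\ref{thm:lower} is within $O(1+(\log n)/k)$ of the upper bound $\lceil(n-1)/(k-1)\rceil$ of~\cite{DK}.

Lemma~\ref{lem:unbalanced} also raises a question about discrepancy. For even $k$, families of $O(\log k)$ sets of size $k$ can force an unbalanced set~\cite{EH}, and sharper bounds are known~\cite{AKPSS,CP}. For odd $k$ our family has about $k/2$ sets, and we do not know how much smaller it can be made.

\begin{thebibliography}{10}

\bibitem{AKPSS}
N.~Alon, D.~J. Kleitman, C.~Pomerance, M.~Saks, and P.~Seymour.
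\newblock The smallest $n$-uniform hypergraph with positive discrepancy.
\newblock {\em Combinatorica} 7(2):151--160, 1987.

\bibitem{ARS}
L.~Alonso, E.~M. Reingold, and R.~Schott.
\newblock Determining the majority.
\newblock {\em Inform. Process. Lett.} 47(5):253--255, 1993.

\bibitem{CP}
D.~Cherkashin and F.~Petrov.
\newblock On small $n$-uniform hypergraphs with positive discrepancy.
\newblock arXiv:1706.05539, 2017.

\bibitem{DK}
G.~De~Marco and E.~Kranakis.
\newblock Searching for majority with $k$-tuple queries.
\newblock {\em Discrete Math. Algorithms Appl.} 7(2):1550009, 2015.

\bibitem{DKW}
G.~De~Marco, E.~Kranakis, and G.~Wiener.
\newblock Computing majority with triple queries.
\newblock {\em Theoret. Comput. Sci.} 461:17--26, 2012.

\bibitem{EH}
D.~Eppstein and D.~S. Hirschberg.
\newblock From discrepancy to majority.
\newblock {\em Algorithmica} 80(4):1278--1297, 2018. Our references are to the version arXiv:1512.06488.

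\bibitem{GV1}
D.~Gerbner and M.~Vizer.
\newblock Majority problems of large query size.
\newblock arXiv:1610.09114, 2016.

\bibitem{GV2}
D.~Gerbner and M.~Vizer.
\newblock On non-adaptive majority problems of large query size.
\newblock {\em Discrete Math. Theor. Comput. Sci.} 23(3), 2021. arXiv:2012.12638.

\bibitem{SW}
M.~E. Saks and M.~Werman.
\newblock On computing majority by comparisons.
\newblock {\em Combinatorica} 11(4):383--387, 1991.

\bibitem{W}
G.~Wiener.
\newblock Search for a majority element.
\newblock {\em J. Statist. Plann. Inference} 100:313--318, 2002.

\end{thebibliography}

\end{document}
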